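\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{res}{Result}
\newtheorem{hyp}{Assumption}
\newtheorem{appxlem}{Lemma}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\Hb}{\overline{H}}
\newcommand{\QED}{\par\medskip\noindent\textbf{Q.E.D.}}

\title{Using Value-Added in Regressions\\ When Students Sort on Unobservables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Regressions of long-run outcomes on teacher value added (VA) are usually justified by assuming that students are sorted to teachers on observed characteristics. I show that these regressions can be identified and estimated without that assumption, and without lotteries, external instruments, or teachers who change schools. Students may be sorted on an unobserved type in a way that is arbitrarily related to teacher quality. The researcher needs one pre-test that is informative about the type, and does not need to know its error distribution. For additive teacher effects I derive the sharp identified set. It is a point when the classrooms' pre-test distributions satisfy a connectedness condition. Four students per class deliver this set, and three do not. A penalized GMM estimator attains the minimax rate, which is $J^{-1/4}$ in the number $J$ of teachers. If the pre-test takes finitely many values, or the number of types is finite but unknown, the estimator is $\sqrt J$-consistent and asymptotically normal, and I provide standard errors.
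\end{abstract}

\section{Introduction}

Whether teachers who raise test scores also improve adult outcomes is a central question in the economics of education. The usual answer comes from regressing long-run outcomes on estimated value added (VA), as in \citet{chetty2014b}. \citet{deeb2021} casts this procedure as a generalized method of moments (GMM) problem and corrects its standard errors. That analysis assumes that the observed controls capture the sorting of students to teachers, which is the most contested assumption in the literature \citep{rothstein2009,rothstein2017}. A pre-test measures ability with noise, and parents and principals know things that the researcher does not. If some teachers receive abler students year after year, leaving a year out does not remove the resulting bias. In this paper I identify and estimate the regression while allowing such sorting.\medskip

I keep the additive teacher effects of the standard model and replace selection on observables by a weaker condition, which I call balance. It says that two groups of classrooms with the same \emph{distribution} of pre-test scores have the same mean potential outcomes at each score. Two students with the same score may then differ systematically according to their teacher. Balance holds when sorting depends on an unobserved type for which the pre-test is a complete proxy.\medskip

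The idea can be seen with two types of students. Let $S$ be the share of the first type in the population from which a class is drawn. Suppose the types differ by $\Delta_X$ in mean pre-test $X$ and by $\Delta_R$ in mean test score $R$. To remove the effect of sorting from class means, one must adjust for the pre-test with slope $\Delta_R/\Delta_X$. A within-class regression misses this slope because the pre-test is noisy. A between-class regression misses it because $S$ is related to teacher quality. The within-class covariance, however, does not involve the teacher effect, and it equals
\[
Sc_1+(1-S)c_2+S(1-S)\Delta_R\Delta_X,
\]
where $c_1$ and $c_2$ are the within-type covariances. This is a quadratic function of the class's mean pre-test, with leading coefficient $-\Delta_R/\Delta_X$. The slope is therefore revealed by curvature across classes. I develop this observation for an unrestricted type space and for classes so small that their composition can never be learned.\medskip

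There are four main findings. First, I derive the sharp identified set for the regression coefficient and for all variances and covariances of the true effects. The only biases that the data cannot exclude are the multipliers of a space of functions built from the pre-test. The set is the same for every class size of at least four. With three students per class, even the sign of the coefficient can be unidentified.\medskip

Second, I determine when the multipliers are trivial, so that the model is point identified. With finitely many types this happens exactly when the classes cannot be split into two groups whose pre-test distributions are linearly independent. With arbitrary types it is enough that the share of one subpopulation takes three values given the rest of the class. The textbook model, in which classes are normal with a common variance, is not identified. It becomes identified when the variance also varies across classes.\medskip

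Third, I construct a penalized GMM estimator from quadruples of classmates. Under quantitative versions of the identifying conditions it converges at rate $J^{-1/4}$, whatever the dimension of the pre-test and however hard it would be to recover the distribution of types. No estimator has a better uniform rate.\medskip

Fourth, I give conditions under which the estimator is $\sqrt J$-consistent and asymptotically normal, together with consistent standard errors. In an identified model with a finitely supported pre-test or finitely many types, these conditions require only fourth moments. The number of types is neither known nor estimated. I also treat regressions in which VA is the dependent variable.\medskip

The closest earlier work is \citet{altonji2018}. They show that sorting can make group means of unobservables a linear function of group means of observables. Controlling for the latter then removes the sorting, but also removes part of the group effect, so they obtain a lower bound on its variance. \citet{nagasawa2018} uses individual covariates that shift the distribution of unobserved types to build a control function for the effects of observed group characteristics. My balance condition extends the idea in these papers to products of potential outcomes and functions of the pre-test. The new conclusion is that this extension also identifies the part of the group effect that is correlated with group composition. Other responses to sorting rely on experiments, lotteries, or staff turnover \citep{kane2008,angrist2017,chetty2014a}.\medskip

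A second literature corrects for the sampling noise in estimated effects \citep{kline2020,deeb2021,chen2025,xie2025,huang2026}. It begins with unbiased estimates of the effects, or with an exogeneity condition that supplies them. I show how to construct approximately unbiased estimates under sorting on unobservables, and how to account for that construction in inference.\medskip

A third literature identifies causal effects from proxies. It uses two proxies \citep{miao2018}, a known error mechanism \citep{kuroki2014,vollmer2026}, or a proxy that is independent of treatment given the untreated outcome \citep{park2024}. \citet{schennach2013} dispense with side information when all errors are additive and independent. I impose none of these conditions, and rely instead on additive effects and a large number of treatments. In the linear normal case my argument reduces to identification through heteroskedasticity, in the spirit of \citet{rigobon2003} and \citet{lewbel2012}. Using small groups of observations to learn about the geometry of latent distributions is an idea I take from \citet{vandermeulen2019}. The estimator uses Tikhonov regularization \citep{carrasco2007}, and the range condition for normality is of the kind introduced by \citet{bennett2022}.\medskip

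Section 2 treats VA as an explanatory variable, Section 3 treats it as a dependent variable, and Section 4 concludes. Appendix \ref{app:het} allows for heterogeneous effects and Appendix \ref{app:proofs} contains all proofs.

\section{Value Added as an Explanatory Variable}

\subsection{Setup}

I observe $J$ teachers for $T\geq2$ years, with $n$ students per class. Asymptotics are in $J$, with $n$ and $T$ fixed. For each student the data are $Z=(X,R,Y)$, where $R$ is the test score, $Y$ is the long-run outcome, and $X\in\R^d$ is not affected by the teacher. I call $X$ the pre-test. It may be a single score, or it may include other student characteristics.\medskip

Each teacher has an unobserved state $\omega$ of arbitrary dimension, and a class is a pair $C=(\omega,t)$. The class determines two effects, $m(C)$ and $m^Y(C)$. It also determines the distribution $P_C$ of $(X,R(0),Y(0))$ among the students it receives, where $R(0)$ and $Y(0)$ are potential outcomes in a class with zero effects. Observed outcomes are
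\begin{equation}\label{eq:model}
R=m(C)+R(0),\qquad Y=m^Y(C)+Y(0).
\end{equation}
The dependence between $P_C$ and the effects is unrestricted, as is the way they drift over time. Let $P_C^X$ be the distribution of $X$ under $P_C$.\medskip

In expectations without a time subscript, $t$ is drawn uniformly. Let $L^2$ be the space of square-integrable functions of $C$, and write $u_t=u(\omega,t)$. Define the leave-year-out covariance and the parameter of interest by
\begin{equation}\label{eq:kappa}
B(u,v)=\frac1{T(T-1)}\sum_{s\neq t}\Cov(u_t,v_s),\qquad \kappa_0=\frac{B(m^Y,m)}{B(m,m)}.
\end{equation}
The form $B$ is symmetric, and $|B(u,v)|\leq\sd(u)\sd(v)$ by the Cauchy--Schwarz inequality.\medskip

The ratio $\kappa_0$ is the coefficient studied by \citet{deeb2021}. To see this, let $\mu_t$ be the teacher's VA and write $m_t=\mu_t+\epsilon_t$ and $m_t^Y=\kappa\mu_t+\eta_t$, where the class-level residuals $\epsilon_t$ and $\eta_t$ are uncorrelated with $m_s$ for $s\neq t$. Then $B(m^Y-\kappa m,m)=0$, so $\kappa_0=\kappa$. Note that $m$ is the whole causal effect of being placed in a class. Persistent school or peer effects are part of it, and I do not try to separate them from the teacher's contribution.

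\begin{hyp}\label{hyp:sample}~
\begin{enumerate}
\item The states $\omega_j$ are i.i.d. Given the states, students are independent, and those in class $C$ are drawn from $P_C$.
\item $m$, $m^Y$, $R(0)$, and $Y(0)$ have finite second moments.
\item $B(m,m)>0$.
\end{enumerate}
\end{hyp}

Point 1 allows common shocks to a class, since these enter through $m$ and $m^Y$. Point 3 says that effects on test scores have a persistent component.\medskip

An example shows how sorting on unobservables affects current practice. Let $m=\mu$ and $m^Y=\kappa_0\mu$. Let $U$ be ability, with $R(0)=Y(0)=U$ and $X=U+\nu$ for independent noise $\nu$. Suppose that $\mu$ and mean ability $a=\E[U|C]$ are independent and constant over time. The within-teacher slope on $X$ is $r=\Var(U-a)/(\Var(U-a)+\Var(\nu))<1$, so the persistent part of the residual score is $\mu+(1-r)a$. The usual estimator therefore converges to
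\[
\frac{\kappa_0\Var(\mu)+(1-r)^2\Var(a)}{\Var(\mu)+(1-r)^2\Var(a)},
\]
which is positive when $\kappa_0=0$. Because years are exchangeable, every leave-year-out moment condition holds at this wrong value. An overidentification test based on those conditions will not detect the bias.\medskip

I now state the condition that replaces selection on observables. Call $w\in L^2$ a \emph{balanced contrast} if $\E[w(C)|X]=0$. The positive and negative parts of such a $w$ define two weighted groups of classes with the same distribution of $X$.

\begin{hyp}[Balance]\label{hyp:balance}
For every balanced contrast $w$,
\[
\E[w(C)R(0)|X]=\E[w(C)Y(0)|X]=0.
\]
\end{hyp}

\begin{res}\label{res:types}
Assumption \ref{hyp:balance} holds in each of the following cases.
\begin{enumerate}
\item $\E[(R(0),Y(0))|X,C]$ depends only on $X$.
\item Each student has an unobserved type $U$ such that $(X,R(0),Y(0))$ is independent of $C$ given $U$, and every square-integrable $q(U)$ with $\E[q(U)|X]=0$ is zero.
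\end{enumerate}
\end{res}

Point 1 is selection on observables. Point 2 allows arbitrary sorting on $U$. Its completeness condition holds if $X=U+\nu$, where $\nu$ is independent of $U$ and has a nonvanishing characteristic function. It also holds if there are finitely many types with linearly independent pre-test distributions. The pre-test need not be independent of the outcomes given $U$, so its error may persist into later scores. What balance excludes is sorting on potential outcomes that leaves no trace in the distribution of $X$. It can fail, for example, if assignment responds freely to both ability and the noise in the pre-test. That particular concern does not arise when the pre-test is taken just after classes are formed.

\subsection{Identification}

For a bounded measurable function $\psi$, let $A\psi=\E[\psi(X)|C]$. Let $H\subset L^2$ be the space of all such class means, and let $\Hb$ be its closure. The balanced contrasts form the orthogonal complement of $H$. Assumption \ref{hyp:balance} is therefore equivalent to
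\begin{equation}\label{eq:balance}
\E[R(0)\psi(X)|C]\in\Hb\quad\text{and}\quad\E[Y(0)\psi(X)|C]\in\Hb\qquad\text{for all bounded }\psi.
\end{equation}
The case $\psi=1$ is a nonparametric version of the control function property of \citet{altonji2018}. On its own it leaves every element of $\Hb$ as a possible bias. The other choices of $\psi$ reduce the possible biases to the \emph{multipliers}
\[
M=\{\delta\in L^2:\ \delta u\in\Hb\text{ for all }u\in H\}.
\]
This is a linear subspace of $\Hb$ that contains the constants. I say that classes are \emph{connected} if it contains nothing else. Connectedness depends only on how $P_C^X$ varies across classes.\medskip

A \emph{structure} consists of a distribution for $\omega$, on any state space, and maps $m$, $m^Y$, and $P_C$ that satisfy Assumptions \ref{hyp:sample} and \ref{hyp:balance}. The identified set of a parameter is the set of its values over all structures that generate the true distribution of a teacher's data. Let $\Sigma(m,m^Y)$ collect all first and second moments of $(m_t,m_t^Y)_{t\leq T}$.

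\begin{thm}\label{thm:id}
If Assumptions \ref{hyp:sample} and \ref{hyp:balance} hold, then for every $n\geq4$ the identified set of $\Sigma(m,m^Y)$ is
\begin{equation}\label{eq:idset}
\left\{\Sigma(m+\delta,\ m^Y+\delta^Y):\ \delta,\delta^Y\in M,\ B(m+\delta,m+\delta)>0\right\}.
\end{equation}
In particular:
\begin{enumerate}
\item If classes are connected, then $\kappa_0$ and all variances and covariances of the effects are point identified.
\item $\Var(m)$ is point identified only if classes are connected.
\item $\kappa_0$ is point identified if and only if $B(\delta,m)=B(\delta,m^Y)=B(\delta,\delta')=0$ for all $\delta,\delta'\in M$. If $B(\delta,m)\neq0$ for some $\delta\in M$, its identified set is $\R$.
\end{enumerate}
\end{thm}

The competing structures in Theorem \ref{thm:id} are not required to be connected or to have the same types as the true one. The next theorem makes connectedness concrete. For a set $\mathcal B$ of classes, define its \emph{span} as the space of signed measures $\{\E[w\mathbf 1_{\mathcal B}P_C^X]:w\in L^2\}$.

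\begin{thm}\label{thm:connected}~
\begin{enumerate}
\item Suppose $H$ is finite dimensional. Then classes are connected if and only if they cannot be partitioned into two sets of positive probability whose spans meet only at zero. In particular, they are connected if $P_C^X=\sum_{k=1}^rS_kQ_k$ for fixed distributions $Q_k$ and shares $(S_1,\dots,S_r)$ that have a density on the simplex.
\item Suppose $P_C^X=SQ+(1-S)P^\circ$, where the distribution $Q$ is fixed, while the share $S\in[0,1]$ and the distribution $P^\circ\neq Q$ depend on $C$. If, almost surely, the conditional distribution of $S$ given $P^\circ$ is not concentrated on two or fewer points, then classes are connected.
\item Suppose $P_C^X=\mathcal N(a,v)$. If $(a,v)$ has a density that is continuous and positive on a connected open subset of $\R\times(0,\infty)$ of probability one, then classes are connected. If instead $v$ is constant, $M$ consists of all square-integrable functions of $a$.
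\end{enumerate}
\end{thm}

Point 1 covers a pre-test with finite support and any finite number of types. Point 2 allows infinitely many types. It asks for one subpopulation, such as a neighborhood or a track, whose share varies separately from the rest of the class. Membership in this subpopulation need not be observed, and its share may be arbitrarily related to teacher quality. Point 3 shows that the homoskedastic normal model is a case in which the part of $m$ predicted by mean composition is entirely unidentified.\medskip

Theorem \ref{thm:id} makes no use of changes in composition within a teacher. \citet{deeb2021} assumes that such changes are uncorrelated with changes in the effects. The analogue of that assumption here is
\begin{equation}\label{eq:within}
\Cov(m_t-m_s,u_t-u_s)=\Cov(m^Y_t-m^Y_s,u_t-u_s)=0\qquad\text{for all }u\in H\text{ and all }s,t.
\end{equation}

\begin{cor}\label{cor:within}
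If structures are also required to satisfy \eqref{eq:within}, then for $n\geq4$ the identified set is \eqref{eq:idset} with $M$ replaced by $\{\delta\in M:\Var(\delta_t-\delta_s)=0\text{ for all }s,t\}$.
\end{cor}

The two sources of information thus complement each other: a bias survives only if it is a multiplier and is also constant within teachers up to year effects. I close this section by showing that the class size in Theorem \ref{thm:id} cannot be reduced.

\begin{res}\label{res:three}
Let $n=3$ and $T\geq2$. There is a family of connected structures, with binary $X$, $R$, and $Y$, that all generate the same distribution of the data and whose values of $\kappa_0$ fill an open interval containing zero.
\end{res}

\subsection{Estimation and Inference}

\subsubsection{A Penalized GMM Estimator}

Choose measurable maps $f$ and $\varphi$ from $\R^d$ into the unit balls of separable Hilbert spaces $\mathcal H$ and $\mathcal K$. They can be finite vectors of transformations of the pre-test, or feature maps of a kernel. For $h\in\mathcal H$ write $h(x)=\ip{h}{f(x)}$. Let
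\[
p=\E[f(X)|C],\qquad e=\E[\varphi(X)|C].
\]
Let $\Theta$ be the Hilbert space of pairs $\theta=(h,D)$, where $h\in\mathcal H$ and $D:\mathcal H\to\mathcal K$ is a Hilbert--Schmidt operator, with $\|\theta\|^2=\|h\|^2+\|D\|_{HS}^2$.

\begin{hyp}\label{hyp:est}
For a finite constant $K$:
\begin{enumerate}
\item $\E R^4\leq K$, $\E Y^4\leq K$, and $B(m,m)\geq1/K$.
\item There is $\theta_0=(h_0,D_0)$ with $\|\theta_0\|\leq K$ such that $\E[R(0)|C]=\ip{h_0}{p}$ and $\E[R(0)\varphi(X)|C]=D_0p$. The same holds for $Y(0)$, with $\theta_0^Y=(h_0^Y,D_0^Y)$.
\item $\Var\ip{h}{p}\leq K\,\E\|Dp-\ip{h}{p}e\|^2$ for all $(h,D)\in\Theta$.
\end{enumerate}
\end{hyp}

Point 2 is a quantitative form of \eqref{eq:balance}. The function $h_0$ is the correct adjustment for the pre-test, and in general it is not the regression of $R(0)$ on $X$. Point 3 is a quantitative form of connectedness. It restricts only the class means of $h$, and does not require $h$ itself to be identified. It can hold in infinite dimensions:

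\begin{res}\label{res:gap}
In Point 2 of Theorem \ref{thm:connected}, suppose that for some $c>0$, almost surely,
\[
\min_{a,b}\E[(S^2-a-bS)^2|P^\circ]\geq c\qquad\text{and}\qquad\Big\|\int\varphi\,d(Q-P^\circ)\Big\|^2\geq c.
\]
Then Point 3 of Assumption \ref{hyp:est} holds with $K=c^{-2}$, for every $f$.
\end{res}

For distinct classmates $i$ and $k$, define $V_{ik}:\Theta\to\mathcal K$ by $V_{ik}\theta=Df(X_i)-h(X_k)\varphi(X_i)$. Its conditional mean is $V_C\theta=Dp-\ip{h}{p}e$. The class effect cancels from $R_1-R_2$, so $\E[(R_1-R_2)\varphi(X_1)|C]=V_C\theta_0$. A second pair of classmates then serves as an instrument. With a star denoting the adjoint,
\begin{equation}\label{eq:moment}
G\theta_0=g,\qquad\text{where}\quad G=\E[V_{34}^*V_{12}]=\E[V_C^*V_C],\quad g=\E[V_{34}^*(R_1-R_2)\varphi(X_1)].
\end{equation}
By Point 3 of Assumption \ref{hyp:est}, $\ip hp$ is constant whenever $\theta\in\ker G$. From now on I replace $\theta_0$ and $\theta_0^Y$ by their projections on $(\ker G)^\perp$. This preserves \eqref{eq:moment}, the norm bound, and the relation
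\begin{equation}\label{eq:unbiased}
\E[R-h_0(X)|C]=m(C)+\text{constant},
\end{equation}
along with their counterparts for $Y$.\medskip

The estimator has three steps and requires $n\geq4$. In step one, let $G_j$ and $g_j$ be the averages of the terms inside the expectations $\E[V_{34}^*V_{12}]$ and $\E[V_{34}^*(R_1-R_2)\varphi(X_1)]$, taken over teacher $j$'s classes and all ordered quadruples of distinct classmates. Let $\wh G$ and $\wh g$ be their means over teachers. The operator $\wh G$ is self-adjoint. For $\lambda>0$, set
\begin{equation}\label{eq:gmm}
\wh\theta=(\wh h,\wh D)=\underset{\theta}{\operatorname{argmin}}\ \|\wh g-\wh G\theta\|^2+\lambda^2\|\theta\|^2=(\wh G^2+\lambda^2)^{-1}\wh G\wh g.
\end{equation}
The solution lies in a finite-dimensional space generated by the observed features. Define $g_j^Y$ and $\wh\theta^Y$ in the same way using $Y$.\medskip

In step two, let $\wh m_{jt}$ and $\wh m^Y_{jt}$ be the class averages of $R-\wh h(X)$ and $Y-\wh h^Y(X)$. In step three, set
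\[
\wh\kappa=\wh B(\wh m^Y,\wh m)/\wh B(\wh m,\wh m),
\]
where $\wh B$ uses sample covariances across teachers. This is the instrumental variables regression of $\wh m^Y_{jt}$ on $\wh m_{jt}$ with year effects, using the teacher's leave-year-out mean as the instrument. The departure from existing practice is in step one.

\subsubsection{The Minimax Rate}

Let $\mathcal M_K$ be the set of structures that satisfy Assumption \ref{hyp:est} with constant $K$.

\begin{thm}\label{thm:rate}
Fix $n\geq4$ and $T\geq2$.
\begin{enumerate}
\item If $J^{-1/2}\leq\lambda\to0$, then uniformly over $\mathcal M_K$,
\[
\sd\ip{\wh h-h_0}{p}=O_P(\lambda^{1/2})\qquad\text{and}\qquad\wh\kappa-\kappa_0=O_P(\lambda^{1/2}).
\]
The standard deviation is over a new class, with $\wh h$ held fixed. The constants do not depend on $d$, $f$, or $\varphi$. The choice $\lambda=J^{-1/2}$ gives the rate $J^{-1/4}$.
\item Suppose there are four points at which the values of $f$ are linearly independent and the values of $\varphi$ are linearly independent. For all sufficiently large $K$ there is $c>0$ such that
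\[
\liminf_{J\to\infty}\ \inf_{\widetilde\kappa}\ \sup_{\mathcal M_K}\ \mathbb P\left(|\widetilde\kappa-\kappa_0|\geq cJ^{-1/4}\right)\geq\tfrac14,
\]
where the infimum is over all estimators.
\end{enumerate}
\end{thm}

By \eqref{eq:unbiased}, the first bound in Point 1 controls the root mean square sorting bias of the individual VA measures, up to their common location. It is thus stronger than approximate forecast unbiasedness. No condition is placed on the singular values of the map from types to pre-tests.

\subsubsection{Asymptotic Distribution and Standard Errors}

Define $\ell,\ell^Y\in\Theta$ by
\[
\ip{\ell}{\theta}=B(\ip hp,\ m^Y-2\kappa_0m),\qquad\ip{\ell^Y}{\theta}=B(\ip hp,\ m).
\]
The vectors $\theta_0$, $\theta_0^Y$, $\ell$, and $\ell^Y$ are orthogonal to $\ker G$, so they lie in the closure of the range of $G$. For normality I need them to lie in the range itself.

\begin{hyp}\label{hyp:range}
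$\theta_0$, $\theta_0^Y$, $\ell$, and $\ell^Y$ belong to the range of $G$.
\end{hyp}

Write $\ell=G\xi$ and $\ell^Y=G\xi^Y$ with $\xi,\xi^Y\perp\ker G$. Let $\rho_{jt}$ be the class average of $R-h_0(X)$ minus its expectation in year $t$, and define $\rho^Y_{jt}$ likewise. Let
\begin{equation}\label{eq:if}
\Psi_j=\frac1{B(m,m)}\left[\sum_{s\neq t}\frac{(\rho^Y_{jt}-\kappa_0\rho_{jt})\rho_{js}}{T(T-1)}-\ip{\xi}{g_j-G_j\theta_0}-\ip{\xi^Y}{g^Y_j-G_j\theta^Y_0}\right].
\end{equation}
To estimate $\Psi_j$, define $\wh\ell$ by $\ip{\wh\ell}{\theta}=\wh B(\overline h,\wh m^Y-2\wh\kappa\wh m)$ and $\wh\ell^Y$ by $\ip{\wh\ell^Y}{\theta}=\wh B(\overline h,\wh m)$, where $\overline h$ is the class average of $h(X)$. Set $\wh\xi=(\wh G^2+\lambda^2)^{-1}\wh G\wh\ell$, and similarly for $\wh\xi^Y$. Let $\wh\Psi_j$ be \eqref{eq:if} with these estimates, with $\wh\theta$, $\wh\theta^Y$, $\wh\kappa$, and $\wh B(\wh m,\wh m)$, and with $\rho_{jt}$ and $\rho_{jt}^Y$ replaced by the deviations of $\wh m_{jt}$ and $\wh m^Y_{jt}$ from their yearly means.

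\begin{thm}\label{thm:clt}
Suppose Assumptions \ref{hyp:sample}--\ref{hyp:range} hold, $n\geq4$, $J^{1/2}\lambda\to\infty$, and $J^{1/4}\lambda\to0$. Then:
\begin{enumerate}
\item $\sqrt J(\wh\kappa-\kappa_0)\rightsquigarrow\mathcal N(0,\sigma^2)$, where $\sigma^2=\E\Psi_j^2$.
\item $\wh\sigma^2=J^{-1}\sum_j\wh\Psi_j^2$ converges in probability to $\sigma^2$.
\end{enumerate}
\end{thm}

The first term in \eqref{eq:if} is the one captured by a teacher-clustered standard error for step three. The other two account for step one. In the leading cases the high-level assumptions can be removed.

\begin{cor}\label{cor:finite}
Suppose Assumptions \ref{hyp:sample} and \ref{hyp:balance} hold, $R$ and $Y$ have finite fourth moments, classes are connected, and $H$ is finite dimensional. Let $f=\varphi$ be the canonical feature map of a Gaussian kernel. Then Assumption \ref{hyp:est} holds for some $K$, and Assumption \ref{hyp:range} holds. Hence Theorem \ref{thm:clt} applies when $n\geq4$, for example with $\lambda=J^{-1/2}\log J$.
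\end{cor}

When $\sigma^2>0$, Corollary \ref{cor:finite} yields confidence intervals without knowledge of the number of types, their distributions, or the sorting rule. These intervals are valid for each fixed structure. They cannot be valid uniformly over $\mathcal M_K$ while having length of order $J^{-1/2}$, by Point 2 of Theorem \ref{thm:rate}. The difficult structures are those in which one dimension of sorting is only faintly visible in the pre-test.

\section{Value Added as a Dependent Variable}

Let $W(C)$ be an observed, bounded, scalar characteristic of the class, such as the teacher's experience, with $\Var(W)>0$. The parameter of interest is now the projection coefficient $\alpha_0=\Cov(W,m)/\Var(W)$. Sorting is again a concern, since experienced teachers may obtain students who are better in unobserved ways. Persistence of the effects plays no role here, so in this section I drop the conditions on $B(m,m)$.\medskip

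Let $\wh\alpha$ be the OLS slope of $\wh m_{jt}$ on $W_{jt}$, and let $r_{jt}$ be the class average of $R-h_0(X)$. Define $\ell^W$ by $\ip{\ell^W}{\theta}=\Cov(W,\ip hp)$, and write $\widetilde W=W-\E W$.

\begin{res}\label{res:dep}
Suppose Assumptions \ref{hyp:sample} and \ref{hyp:balance} hold and $n\geq4$.
\begin{enumerate}
\item The identified set of $\alpha_0$ is $\{\alpha_0\}$ if $W$ is uncorrelated with every element of $M$, and is $\R$ otherwise.
\item Suppose also that Assumption \ref{hyp:est} holds, $\theta_0$ is in the range of $G$, $\ell^W=G\xi^W$ with $\xi^W\perp\ker G$, and $\lambda$ is as in Theorem \ref{thm:clt}. Then $\sqrt J(\wh\alpha-\alpha_0)\rightsquigarrow\mathcal N(0,\E[(\Psi_j^W)^2])$, where
\[
\Psi^W_j=\frac1{\Var(W)}\left[\frac1T\sum_t\widetilde W_{jt}\big(r_{jt}-\E r-\alpha_0\widetilde W_{jt}\big)-\ip{\xi^W}{g_j-G_j\theta_0}\right].
\]
The conditions on the structure hold in the setting of Corollary \ref{cor:finite}.
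\end{enumerate}
\end{res}

\section{Conclusion}

Selection on observables is not needed to use VA in regressions. If teacher effects are additive and sorting on unobservables leaves a trace in the distribution of a pre-test, then variation in within-class covariances across classes separates the effect of a class from the quality of its students. I have given the exact condition under which this works, the smallest class size that suffices, the minimax rate, and an estimator with standard errors.\medskip

The approach has costs. It leans on additivity more heavily than current practice does, and match effects that vary systematically with class composition would be mistaken for sorting. Its precision depends on how far the classes are from being disconnected. I have not applied the estimator to data, and that distance in actual school systems remains to be measured.

\begin{thebibliography}{99}

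\bibitem[Altonji and Mansfield(2018)]{altonji2018}
Altonji, J. G. and Mansfield, R. K. (2018). Estimating group effects using averages of observables to control for sorting on unobservables: School and neighborhood effects. \emph{American Economic Review}, 108(10):2902--2946.

\bibitem[Angrist et~al.(2017)]{angrist2017}
Angrist, J. D., Hull, P. D., Pathak, P. A., and Walters, C. R. (2017). Leveraging lotteries for school value-added: Testing and estimation. \emph{Quarterly Journal of Economics}, 132(2):871--919.

\bibitem[Bennett et~al.(2022)]{bennett2022}
Bennett, A., Kallus, N., Mao, X., Newey, W., Syrgkanis, V., and Uehara, M. (2022). Inference on strongly identified functionals of weakly identified functions. arXiv:2208.08291.

\bibitem[Carrasco et~al.(2007)]{carrasco2007}
Carrasco, M., Florens, J.-P., and Renault, E. (2007). Linear inverse problems in structural econometrics: Estimation based on spectral decomposition and regularization. In \emph{Handbook of Econometrics}, volume 6B.

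\bibitem[Chen et~al.(2025)]{chen2025}
Chen, J., Gu, J., and Kwon, S. (2025). Empirical Bayes shrinkage (mostly) does not correct the measurement error in regression. arXiv:2503.19095.

\bibitem[Chetty et~al.(2014a)]{chetty2014a}
Chetty, R., Friedman, J. N., and Rockoff, J. E. (2014a). Measuring the impacts of teachers I: Evaluating bias in teacher value-added estimates. \emph{American Economic Review}, 104(9):2593--2632.

\bibitem[Chetty et~al.(2014b)]{chetty2014b}
Chetty, R., Friedman, J. N., and Rockoff, J. E. (2014b). Measuring the impacts of teachers II: Teacher value-added and student outcomes in adulthood. \emph{American Economic Review}, 104(9):2633--2679.

\bibitem[Deeb(2021)]{deeb2021}
Deeb, A. (2021). A framework for using value-added in regressions. arXiv:2109.01741.

\bibitem[H\"ormander(1990)]{hormander1990}
H\"ormander, L. (1990). \emph{The Analysis of Linear Partial Differential Operators I}. Springer, 2nd edition.

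\bibitem[Huang(2026)]{huang2026}
Huang, J. (2026). Fixed effects as generated regressors. arXiv:2602.08899.

\bibitem[Kane and Staiger(2008)]{kane2008}
Kane, T. J. and Staiger, D. O. (2008). Estimating teacher impacts on student achievement: An experimental evaluation. NBER Working Paper 14607.

\bibitem[Kline et~al.(2020)]{kline2020}
Kline, P., Saggio, R., and S{\o}lvsten, M. (2020). Leave-out estimation of variance components. \emph{Econometrica}, 88(5):1859--1898.

\bibitem[Kuroki and Pearl(2014)]{kuroki2014}
Kuroki, M. and Pearl, J. (2014). Measurement bias and effect restoration in causal inference. \emph{Biometrika}, 101(2):423--437.

\bibitem[Lewbel(2012)]{lewbel2012}
Lewbel, A. (2012). Using heteroscedasticity to identify and estimate mismeasured and endogenous regressor models. \emph{Journal of Business \& Economic Statistics}, 30(1):67--80.

\bibitem[Miao et~al.(2018)]{miao2018}
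Miao, W., Geng, Z., and Tchetgen Tchetgen, E. J. (2018). Identifying causal effects with proxy variables of an unmeasured confounder. \emph{Biometrika}, 105(4):987--993.

\bibitem[Nagasawa(2018)]{nagasawa2018}
Nagasawa, K. (2018). Identification and estimation of group-level partial effects. Working paper. See also arXiv:1811.00667.

\bibitem[Park et~al.(2024)]{park2024}
Park, C., Richardson, D. B., and Tchetgen Tchetgen, E. J. (2024). Single proxy control. \emph{Biometrics}, 80(2).

\bibitem[Rigobon(2003)]{rigobon2003}
Rigobon, R. (2003). Identification through heteroskedasticity. \emph{Review of Economics and Statistics}, 85(4):777--792.

\bibitem[Rothstein(2009)]{rothstein2009}
Rothstein, J. (2009). Student sorting and bias in value-added estimation: Selection on observables and unobservables. \emph{Education Finance and Policy}, 4(4):537--571.

\bibitem[Rothstein(2017)]{rothstein2017}
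Rothstein, J. (2017). Measuring the impacts of teachers: Comment. \emph{American Economic Review}, 107(6):1656--1684.

\bibitem[Schennach and Hu(2013)]{schennach2013}
Schennach, S. M. and Hu, Y. (2013). Nonparametric identification and semiparametric estimation of classical measurement error models without side information. \emph{Journal of the American Statistical Association}, 108(501):177--186.

\bibitem[Steinwart and Christmann(2008)]{steinwart2008}
Steinwart, I. and Christmann, A. (2008). \emph{Support Vector Machines}. Springer.

\bibitem[Vandermeulen and Scott(2019)]{vandermeulen2019}
Vandermeulen, R. A. and Scott, C. D. (2019). An operator theoretic approach to nonparametric mixture models. \emph{Annals of Statistics}, 47(5):2704--2733.

\bibitem[Vollmer et~al.(2026)]{vollmer2026}
Vollmer, S., Pfister, N., and Weichwald, S. (2026). Identifying causal effects using a single proxy variable. arXiv:2604.09135.

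\bibitem[Xie(2025)]{xie2025}
Xie, T. (2025). Automatic inference for value-added regressions. arXiv:2503.19178.

\end{thebibliography}

\appendix

\section{Heterogeneous Treatment Effects}\label{app:het}

Replace the first equation in \eqref{eq:model} by $R=m(C)+\upsilon+R(0)$, and similarly for $Y$. The match effect $\upsilon$ is drawn with the student and satisfies $\E[\upsilon|C]=0$, so $m$ is the mean effect of a class on its own students. Suppose that
\[
\E[\upsilon|X,P_C^X]=0.
\]
An individual teacher may then be better with strong students than with weak ones. The restriction is that such advantages average out among classes with the same composition.\medskip

Equation \eqref{eq:unbiased} is unchanged. Since $V_C$ is a function of $P_C^X$, we also have $g-G\theta_0=\E[\upsilon V_C^*\varphi(X)]=0$, so \eqref{eq:moment} is unchanged. The proofs of Point 1 of Theorem \ref{thm:rate} and of Theorem \ref{thm:clt} use \eqref{eq:model} only through these two equations. Both results therefore continue to hold.

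\section{Proofs}\label{app:proofs}

\subsection{Proof of Result \ref{res:types}}

Let $w$ be a balanced contrast. In case 1, $\E[wR(0)|X]=\E[R(0)|X]\,\E[w|X]=0$.

In case 2, let $q(U)=\E[w|U]$. Conditional independence gives $\E[w|U,X,R(0)]=q(U)$. Hence $\E[q(U)|X]=\E[w|X]=0$, so $q(U)=0$, and $\E[wR(0)|X]=\E[q(U)R(0)|X]=0$. The argument for $Y(0)$ is identical.
\QED

\subsection{Proof of Theorem \ref{thm:id} and Corollary \ref{cor:within}}

\emph{Step 1: every point of \eqref{eq:idset} is attained.} Given $\delta,\delta^Y\in M$, replace $(m,R(0))$ by $(m+\delta,R(0)-\delta)$ and $(m^Y,Y(0))$ by $(m^Y+\delta^Y,Y(0)-\delta^Y)$. The data do not change. For bounded $\psi$,
\[
\E[(R(0)-\delta)\psi(X)|C]=\E[R(0)\psi(X)|C]-\delta A\psi\in\Hb,
\]
and similarly for $Y$. So \eqref{eq:balance} holds, and the result is a structure provided that $B(m+\delta,m+\delta)>0$.\medskip

\emph{Step 2: an isometry between structures.} Consider a second structure with the same distribution of the data, and mark its objects with primes. For square-integrable functions $F_1$ and $F_2$ of two classmates, conditional independence gives
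\[
\E\big[\E[F_1(Z_1,Z_2)|C]\ \E[F_2(Z_1,Z_2)|C]\big]=\E[F_1(Z_1,Z_2)F_2(Z_3,Z_4)].
\]
Since $n\geq4$, the right side is the same in both structures. Therefore
\[
I:\ \E'[F(Z_1,Z_2)|C']\mapsto\E[F(Z_1,Z_2)|C]
\]
is a well-defined linear isometry, and it extends to the closure of its domain. It sends $A'\psi$ to $A\psi$, so it maps $\Hb'$ onto $\Hb$.

Let $L_1'$ be the closure of $\{\E'[F(Z_1)|C']:\E F(Z_1)^2<\infty\}$. For $u,v\in L_1'$, bounded $\psi$, and all years $s$ and $t$,
\begin{align}
I(u\,A'\psi)&=(Iu)\,A\psi,\label{eq:mult}\\
\E'[u_t]=\E[(Iu)_t],&\qquad\E'[u_tv_s]=\E[(Iu)_t(Iv)_s].\label{eq:cross}
\end{align}
To verify this, first take $u=\E'[F_1(Z_1)|C']$ and $v=\E'[F_2(Z_1)|C']$. Then $uA'\psi=\E'[F_1(Z_1)\psi(X_2)|C']$, which gives \eqref{eq:mult}. In both structures the moments in \eqref{eq:cross} equal $\E[F_1(Z_{1t})]$ and $\E[F_1(Z_{1t})F_2(Z_{2s})]$, where $Z_{it}$ is student $i$ in year $t$. The identities extend to $L'_1$ by continuity, because $A\psi$ and $A'\psi$ are bounded and $\E u_t^2\leq T\,\E u^2$.\medskip

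\emph{Step 3: no other point is attained.} By \eqref{eq:balance} with $\psi=1$, $\E'[R|C']-m'\in\Hb'\subset L_1'$. Thus $m'\in L'_1$. For general $\psi$, \eqref{eq:balance} says that $\E'[R\psi(X)|C']-m'A'\psi\in\Hb'$. Applying $I$ and \eqref{eq:mult},
\[
\E[R\psi(X)|C]-(Im')A\psi\in\Hb.
\]
In the true structure, $\E[R\psi(X)|C]-mA\psi\in\Hb$. Subtracting shows that $\delta=Im'-m$ lies in $M$. In the same way $\delta^Y=Im^{Y\prime}-m^Y\in M$. By \eqref{eq:cross}, the second structure has moments $\Sigma(m+\delta,m^Y+\delta^Y)$, and $B(m+\delta,m+\delta)=B'(m',m')>0$. This proves \eqref{eq:idset}.\medskip

\emph{Step 4: consequences.} Point 1 follows because constants do not affect covariances. For Point 2, take a nonconstant $\delta\in M$. For $c$ near zero, $B(m+c\delta,m+c\delta)>0$, and $\Var(m+c\delta)$ is a nonconstant polynomial in $c$.

For Point 3, the identified set of $\kappa_0$ consists of the ratios
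\[
B(m^Y+\delta^Y,m+\delta)/B(m+\delta,m+\delta)
\]
with positive denominator. Under the three stated conditions they all equal $\kappa_0$. Conversely, taking $\delta=0$ and scaling $\delta^Y$ shows that the set is $\R$ unless $B(\cdot,m)$ vanishes on $M$. Suppose the set is a point. Taking $\delta$ small and scaling $\delta^Y$ then shows that $B$ vanishes on $M\times M$. The ratio reduces to $\kappa_0+B(m^Y,\delta)/B(m,m)$, so $B(m^Y,\cdot)$ also vanishes on $M$.\medskip

\emph{Corollary \ref{cor:within}.} If both structures satisfy \eqref{eq:within}, then by \eqref{eq:cross} both $m$ and $m+\delta$ satisfy it. Hence $\Cov(\delta_t-\delta_s,u_t-u_s)=0$ for all $u\in H$, and so for all $u\in\Hb$. Taking $u=\delta$ gives $\Var(\delta_t-\delta_s)=0$, and likewise for $\delta^Y$. Conversely, for such $\delta$ and $\delta^Y$ the construction in Step 1 preserves \eqref{eq:within}.
\QED

\subsection{Proof of Theorem \ref{thm:connected}}

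\emph{Point 1.} Here $\Hb=H$, so $M=\{\delta\in H:\delta H\subset H\}$ is a finite-dimensional algebra containing the constants. The powers of any $\delta\in M$ are linearly dependent, so $\delta$ takes finitely many values. The indicators of its level sets are polynomials in $\delta$ and belong to $M$. Thus classes are disconnected if and only if $\mathbf 1_{\mathcal B}\in M$ for some $\mathcal B$ with probability strictly between zero and one.

Taking orthogonal complements, $\mathbf 1_{\mathcal B}\in M$ if and only if $w\mathbf 1_{\mathcal B}$ is balanced whenever $w$ is. Now $w$ is balanced if and only if
\[
\E[w\mathbf 1_{\mathcal B}P_C^X]=-\E[w\mathbf 1_{\mathcal B^c}P^X_C].
\]
The values of $w$ on $\mathcal B$ and on $\mathcal B^c$ can be chosen separately. So, as $w$ ranges over balanced contrasts, the left side ranges over exactly the intersection of the two spans. This proves the equivalence.

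In the mixture case, let $\mathcal B$ have positive probability. If the subspace $\{\E[w\mathbf 1_{\mathcal B}(S_1,\dots,S_r)]:w\in L^2\}$ were not all of $\R^r$, a nontrivial linear combination of the shares would vanish almost surely on $\mathcal B$. That is impossible when the shares have a density on the simplex. So the span of every such $\mathcal B$ contains $Q_1\neq0$.\medskip

\emph{Point 2.} We have $A\psi=a_\psi+(1-S)b_\psi$, where $a_\psi=\int\psi\,dQ$ is nonrandom and $b_\psi=\int\psi\,d(P^\circ-Q)$. Let $u\in\Hb$, and choose $\psi_k$ with $A\psi_k\to u$ almost surely. For almost every $P^\circ$, convergence holds at two distinct values of $S$. Hence $a_{\psi_k}$ converges and $b_{\psi_k}$ converges almost surely. So every $u\in\Hb$ has the form $a+(1-S)b(P^\circ)$ with $a$ nonrandom.

Let $\delta=a+(1-S)b(P^\circ)$ belong to $M$. Given $P^\circ$, the product $\delta A\psi$ is a quadratic in $S$ with leading coefficient $b\,b_\psi$. As an element of $\Hb$, it is also almost surely affine in $S$. The two expressions agree at three or more values of $S$, so $b\,b_\psi=0$ almost surely. Let $\psi$ range over a countable family that determines probability measures on $\R^d$. Since $P^\circ\neq Q$, some $b_\psi$ is nonzero. Hence $b=0$ and $\delta=a$.\medskip

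\emph{Point 3.} Let $O$ be the open set. Each $u\in H$ is a function of $(a,v)$ that solves the heat equation $\partial_vu=\frac12\partial_a^2u$. The density of $(a,v)$ is bounded below on compact subsets of $O$, so convergence in $L^2$ implies local convergence in Lebesgue $L^2$. Each $u\in\Hb$ therefore solves the equation on $O$ in the sense of distributions. Distributional solutions of the heat equation are smooth \citep[Section 4.4]{hormander1990}.

Let $\delta\in M$, and take $u=\mathbb P(X>0|C)=\Phi(a/\sqrt v)$. The smooth functions $\delta$, $u$, and $\delta u$ all solve the equation, and the product rule gives $\partial_a\delta\,\partial_au=0$. Since $\partial_au>0$, we get $\partial_a\delta=0$ and then $\partial_v\delta=0$. As $O$ is connected, $\delta$ is constant.

If $v$ is constant and a square-integrable $w(a)$ is balanced, then $0=\E[w(a)e^{izX}]=e^{-vz^2/2}\E[w(a)e^{iza}]$ for all real $z$, so $w(a)=0$. Thus $\Hb$ is the space of all square-integrable functions of $a$. This space is preserved by multiplication by elements of $H$, so $M=\Hb$.
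\QED

\subsection{Proof of Result \ref{res:three}}

\emph{The structures.} Each teacher has an attribute $\tau$, uniform on $\{-1,1\}$. Set $R=m=\tau$ and $R(0)=0$. Given $\tau$, each year has an independent pair $(b,y)$ with a density on the square $[-\frac14,\frac14]^2$, to be chosen below. Let $\pi(b)=b^2-\frac1{48}$. For a small real number $a$, draw each student's $(X,Y)\in\{-1,1\}^2$ with probabilities
\[
\mathbb P(X=x,Y=x^*|C)=\tfrac14(1+bx+yx^*+zxx^*),\qquad z=by-a\pi(b).
\]
Set $m^Y=y-ab$ and $Y(0)=Y-m^Y$. Then $H$ is spanned by $1$ and $b$, and
\[
\E[Y(0)|C]=ab,\qquad\E[Y(0)X|C]=z-(y-ab)b=a/48.
\]
So \eqref{eq:balance} holds. Classes are connected by Point 1 of Theorem \ref{thm:connected}, and $B(m,m)=1$.\medskip

\emph{The case $a=0$.} The odd functions $b$ and $b\pi(b)$ are linearly independent. We can therefore choose a continuous odd function $k$ with $|k|\leq\frac12$, $\int b\pi k\,db=0$, and $\int bk\,db\neq0$. For $a=0$, give $(b,y)$ the density $F_\tau=4(1+\tau k(b))\geq2$. Given $\tau$, the variable $y$ has mean zero and is independent of $b$. Moreover,
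\begin{equation}\label{eq:three}
\E[\pi(b)|\tau]=\E[b\pi(b)|\tau]=0,\qquad\E[b\tau]\neq0.
\end{equation}

\emph{Matching moments.} Let $\mathcal P_r$ be the polynomials in $(b,y,z)$ of degree at most $r$. Let $L_\tau$ be the conditional expectation on $\mathcal P_3$ in the structure with $a=0$, and let $q_a=z-by+a\pi(b)$. For $l\in\mathcal P_1$, \eqref{eq:three} and the independence of $y$ give
\[
L_\tau(q_al)=a\,\E[\pi(b)\,l(b,y,by)|\tau]=0.
\]
Choose a basis $\gamma_1,\dots,\gamma_{16}$ for a complement of $q_0\mathcal P_1$ in $\mathcal P_3$. For small $a$, these polynomials and $q_a\mathcal P_1$ still span $\mathcal P_3$. Put $\gamma_i^a(b,y)=\gamma_i(b,y,by-a\pi(b))$. An element of $\mathcal P_3$ that vanishes on the surface $z=by$ is divisible by $q_0$ and so lies in $q_0\mathcal P_1$. Hence the $\gamma_i^0$ are linearly independent on the square, and the matrix $(\int\gamma_i^a\gamma_l^0)_{i,l}$ is invertible for small $a$.

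We can thus choose coefficients $c_l(a,\tau)$ such that $F_\tau^a=F_\tau+\sum_lc_l(a,\tau)\gamma_l^0$ satisfies
\[
\int\gamma_i^aF_\tau^a=L_\tau(\gamma_i),\qquad i=1,\dots,16.
\]
The coefficients tend to zero with $a$, so $F_\tau^a>0$ for small $a$. Integration against $F_\tau^a$ on the surface $q_a=0$ agrees with $L_\tau$ on each $\gamma_i$. It also agrees with $L_\tau$ on $q_a\mathcal P_1$, where both vanish. So they agree on all of $\mathcal P_3$. In particular $F_\tau^a$ is a probability density, and I use it in structure $a$.

Given $\tau$, the probability of any outcome for three classmates is the expectation of an element of $\mathcal P_3$, and years are independent. The distribution of the data therefore does not depend on $a$. Finally, $\kappa_0=\E[(y-ab)\tau]=-a\,\E[b\tau]$, where $\E[b\tau]$ is nonzero and does not depend on $a$.
\QED

\subsection{Proof of Result \ref{res:gap}}

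Let $b_h=\int h\,d(P^\circ-Q)$ and $b_\varphi=\int\varphi\,d(P^\circ-Q)$. Given $P^\circ$, the vector $Dp-\ip hpe$ is a quadratic in $S$ with leading coefficient $-b_hb_\varphi$. Projecting on the direction of $b_\varphi$ gives
\[
\E\big[\|Dp-\ip hpe\|^2\,\big|\,P^\circ\big]\geq c\,b_h^2\|b_\varphi\|^2\geq c^2b_h^2.
\]
Since $\ip hp-\int h\,dQ=(1-S)b_h$, we also have $\Var\ip hp\leq\E b_h^2$.
\QED

\subsection{Two Lemmas on the First Step}

Norms of operators are operator norms. Let $z_{jt}\in\R^2\oplus\mathcal H$ be the class average of $(R,Y,f(X))$. Let $\Gamma$ be the average over $s\neq t$ of the cross-covariance operators of $z_{jt}$ and $z_{js}$, and let $\wh\Gamma$ be its sample version. Set $\beta=(1,0,-h_0)$ and $\beta^Y=(0,1,-h_0^Y)$, and define $\wh\beta$ and $\wh\beta^Y$ using the estimates. Write
\[
\Delta=\ip{\wh h-h_0}{p},\quad\Delta^Y=\ip{\wh h^Y-h_0^Y}{p},\quad\wh u=\wh g-\wh G\theta_0,\quad N=(\wh G^2+\lambda^2)^{-1}.
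\]
Moments of $\Delta$ and $\Delta^Y$ are taken over a new class. By \eqref{eq:unbiased} and conditional independence across years,
\begin{equation}\label{eq:gamma}
\wh B(\wh m^Y,\wh m)=\ip{\wh\beta^Y}{\wh\Gamma\wh\beta},\qquad\ip{\wh\beta^Y}{\Gamma\wh\beta}=B(m^Y-\Delta^Y,m-\Delta),
\end{equation}
and the same holds with the superscripts $Y$ removed. The spectral theorem gives
\begin{equation}\label{eq:spectral}
\|\lambda^2N\|\leq1,\qquad\|N\wh G^2\|\leq1,\qquad\|N\wh G\|\leq1/(2\lambda).
\end{equation}
From \eqref{eq:gmm},
\begin{equation}\label{eq:error}
\wh\theta-\theta_0=N\wh G\wh u-\lambda^2N\theta_0,\qquad\wh G(\wh\theta-\theta_0)=\wh u-\lambda^2N\wh u-\lambda^2N\wh G\theta_0.
\end{equation}
Point 3 of Assumption \ref{hyp:est} states that $\Var\ip hp\leq K\ip{\theta}{G\theta}$. Hence
\begin{equation}\label{eq:interp}
\Var(\Delta)\leq K\,\|\wh\theta-\theta_0\|\,\|G(\wh\theta-\theta_0)\|.
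\end{equation}
Both lemmas below apply equally to the $Y$ equation.

\begin{appxlem}\label{lem:one}
Uniformly over $\mathcal M_K$, the quantities $\|\wh G-G\|$, $\|\wh u\|$, and $\|\wh\Gamma-\Gamma\|$ are $O_P(J^{-1/2})$. If $\lambda\geq J^{-1/2}$, then also $\|\wh\theta\|=O_P(1)$ and $\Var(\Delta)=O_P(\lambda)$ uniformly.
\end{appxlem}

\emph{Proof.} If $\chi_j$ are i.i.d.\ in a Hilbert space, their mean satisfies $\E\|\overline\chi-\E\chi_j\|^2\leq\E\|\chi_j\|^2/J$. Write $f_i=f(X_i)$ and $\varphi_i=\varphi(X_i)$. For $\theta=(h,D)$ and $\theta'=(h',D')$ in the unit ball,
\begin{align*}
\ip{V_{34}\theta'}{V_{12}\theta}={}&\ip{D'^*D}{f_3\otimes f_1}-\ip{h\otimes D'}{f_2\otimes\varphi_1\otimes f_3}\\
&-\ip{h'\otimes D}{f_4\otimes\varphi_3\otimes f_1}+\big\langle h\otimes h',\ \ip{\varphi_1}{\varphi_3}f_2\otimes f_4\big\rangle,
\end{align*}
with inner products in the Hilbert tensor products. In each term the first argument is nonrandom, the second does not depend on $(\theta,\theta')$, and both have norm at most one. Averaging within teachers and applying the variance bound to each term gives $\E\|\wh G-G\|\leq4J^{-1/2}$.

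Since $\|V_{ik}\|\leq\sqrt2$, we have $\E\|g_j\|^2\leq8\E R^2$. The bound on $\wh u=(\wh g-g)-(\wh G-G)\theta_0$ follows. The bound on $\wh\Gamma$ follows by applying the variance bound to $z_{jt}$ and $z_{jt}\otimes z_{js}$, using the fourth moments.

By \eqref{eq:spectral} and \eqref{eq:error}, $\|\wh\theta-\theta_0\|\leq\|\wh u\|/(2\lambda)+K=O_P(1)$ and $\|\wh G(\wh\theta-\theta_0)\|\leq2\|\wh u\|+\lambda K/2=O_P(\lambda)$. Therefore $\|G(\wh\theta-\theta_0)\|=O_P(\lambda)$, and \eqref{eq:interp} completes the proof.
\QED

\begin{appxlem}\label{lem:two}
Fix a structure in $\mathcal M_K$ with $\theta_0$ in the range of $G$, and let $\lambda$ be as in Theorem \ref{thm:clt}. Then $\|\wh\theta-\theta_0\|=o_P(1)$ and $\Var(\Delta)=o_P(J^{-1/2})$. For every $\xi\perp\ker G$, we have $\|\lambda^2N\xi\|=o_P(1)$ and
\[
\ip{G\xi}{\wh\theta-\theta_0}=\ip{\xi}{\wh u}+o_P(J^{-1/2}).
\]
\end{appxlem}

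\emph{Proof.} For fixed $v\in\Theta$, \eqref{eq:spectral} gives $\|\lambda^2NGv\|\leq(\lambda/2+\|\wh G-G\|)\|v\|=o_P(1)$. The range of $G$ is dense in $(\ker G)^\perp$ and $\|\lambda^2N\|\leq1$. So $\|\lambda^2N\xi\|=o_P(1)$ for all $\xi\perp\ker G$. Since $\|\wh u\|/\lambda=o_P(1)$, the first identity in \eqref{eq:error} gives $\|\wh\theta-\theta_0\|=o_P(1)$.

Next write $\theta_0=Gv$. Then
\[
\|\lambda^2N\wh G\theta_0\|\leq\|\lambda^2N\wh G^2v\|+\|\lambda^2N\wh G(G-\wh G)v\|\leq\big(\lambda^2+\lambda\|\wh G-G\|\big)\|v\|=o_P(J^{-1/2}).
\]
Also $(\wh G-G)(\wh\theta-\theta_0)=o_P(J^{-1/2})$. The second identity in \eqref{eq:error} now yields, in norm,
\[
G(\wh\theta-\theta_0)=\wh u-\lambda^2N\wh u+o_P(J^{-1/2}).
\]
The right side is $O_P(J^{-1/2})$, so \eqref{eq:interp} gives the bound on $\Var(\Delta)$. Finally, take the inner product with $\xi$ and use $\ip{\xi}{\lambda^2N\wh u}=\ip{\lambda^2N\xi}{\wh u}=o_P(J^{-1/2})$.
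\QED

\subsection{Proof of Theorem \ref{thm:rate}}

\emph{Point 1.} The first bound is in Lemma \ref{lem:one}. By \eqref{eq:unbiased}, $\sd(m)$ and $\sd(m^Y)$ are at most $K^{1/4}+K$. Lemma \ref{lem:one}, equation \eqref{eq:gamma}, and the inequality $|B(u,v)|\leq\sd(u)\sd(v)$ show that the numerator and denominator of $\wh\kappa$ are within $O_P(\lambda^{1/2})$ of $B(m^Y,m)$ and $B(m,m)$, uniformly. The claim follows because $B(m,m)\geq1/K$.\medskip

\emph{Point 2: two structures.} Label the four points by $x=(x',x'')\in\{-1,1\}^2$. Let $\tau$ be uniform on $\{-1,1\}$, with $R=m=\tau$ and $R(0)=0$. Given $\tau$, each year has an independent pair $(b,\zeta)\in\{-\frac14,0,\frac14\}\times\{-1,1\}$ with
\[
\mathbb P(b|\tau)=\tfrac13+\tau b,\qquad\E[\zeta|b,\tau]=b^2.
\]
All six pairs have positive probability, and $\E[b\tau]=1/8$. For $0<\varepsilon\leq1/8$ and $\iota\in\{0,1\}$, draw each student's $(X',X'',Y)\in\{-1,1\}^3$ with probabilities
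\begin{equation}\label{eq:lower}
\tfrac18\Big[1+bx'+\varepsilon\zeta x''+\iota\varepsilon y\big\{(b^2-\zeta)x'+\varepsilon b\zeta x''\big\}\Big].
\end{equation}
The bracket exceeds $1/4$. Set $m^Y=\iota\varepsilon b$ and $Y(0)=Y-m^Y$, so that $\kappa_0=\iota\varepsilon/8$.\medskip

\emph{Both structures belong to $\mathcal M_K$.} From \eqref{eq:lower}, the conditional means of $X'$, $X''$, and $X'X''$ are $b$, $\varepsilon\zeta$, and $0$. Furthermore,
\begin{gather*}
\E[Y(0)|C]=-\iota\varepsilon\,\E[X'|C],\qquad\E[Y(0)X'|C]=-\iota\,\E[X''|C],\\
\E[Y(0)X''|C]=\E[Y(0)X'X''|C]=0.
\end{gather*}
Thus \eqref{eq:balance} holds. On the four points write $\varphi(x)=k_0+k_1x'+k_2x''+k_3x'x''$. By linear independence we can choose $h_1,h_2\in\mathcal H$ and $v\in\mathcal K$ with $h_1(x)=x'$, $h_2(x)=x''$, and $\ip{v}{\varphi(x)}=x'$. Point 2 of Assumption \ref{hyp:est} then holds with
\[
\theta_0=0,\qquad h_0^Y=-\iota\varepsilon h_1,\qquad D_0^Y=-\iota(\varepsilon k_0\otimes h_1+k_1\otimes h_2),
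\]
whose norms are bounded uniformly in $\varepsilon$.

For Point 3, every $\ip hp$ has the form $c_0+c_1b+c_2\zeta$. The function $\ip{v}{Dp-\ip hpe}$ equals $-c_1b^2-c_2b\zeta$ plus a linear combination of $1$, $b$, and $\zeta$. The functions $1,b,\zeta,b^2,b\zeta$ are linearly independent under the law of $(b,\zeta)$, and that law does not depend on $\varepsilon$. So $\E\|Dp-\ip hpe\|^2$ is at least a fixed positive multiple of $c_1^2+c_2^2$, and hence of $\Var\ip hp$. Point 1 holds for $K\geq1$.\medskip

\emph{The structures are hard to distinguish.} Given $\tau$, the probability of an outcome for one class is the expectation of a product of $n$ factors \eqref{eq:lower}, and so is a polynomial in $\varepsilon$. The difference between $\iota=1$ and $\iota=0$ has no constant term. Its linear coefficient is
\[
8^{-n}\sum_{i=1}^ny_ix_i'\ \E\Big[(b^2-\zeta)\prod_{k\neq i}(1+bx'_k)\,\Big|\,\tau\Big]=0,
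\]
since $\E[\zeta|b,\tau]=b^2$. The difference is therefore $O(\varepsilon^2)$.

A teacher's data take finitely many values, with probabilities bounded away from zero. The chi-squared divergence between the two laws is thus at most $c_3\varepsilon^4$, with $c_3$ depending only on $n$ and $T$. For $J$ teachers it is at most $\exp(c_3J\varepsilon^4)-1$. Take $\varepsilon=(\log2/(c_3J))^{1/4}$. The divergence is then at most $1$, and the total variation distance is at most $1/2$. The two values of $\kappa_0$ differ by $\varepsilon/8$. So, under one of the two structures, any estimator errs by at least $\varepsilon/16$ with probability at least $1/4$.
\QED

\subsection{Proof of Theorem \ref{thm:clt}}

\emph{Point 1.} We have $\wh\kappa-\kappa_0=\ip{\wh\beta^Y-\kappa_0\wh\beta}{\wh\Gamma\wh\beta}/\ip{\wh\beta}{\wh\Gamma\wh\beta}$. By Lemmas \ref{lem:one} and \ref{lem:two}, the denominator converges in probability to $B(m,m)$. By the same lemmas and \eqref{eq:gamma}, the numerator equals
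\[
\ip{\beta^Y-\kappa_0\beta}{(\wh\Gamma-\Gamma)\beta}+B\big(m^Y-\kappa_0m-\Delta^Y+\kappa_0\Delta,\ m-\Delta\big)+o_P(J^{-1/2}).
\]
Recall that $\ip{\beta^Y-\kappa_0\beta}{\Gamma\beta}=B(m^Y-\kappa_0m,m)=0$. The first term is therefore the sample mean of the first term in the bracket in \eqref{eq:if}, up to an $O_P(J^{-1})$ error from centering at sample means. The second term expands to
\[
-B(\Delta^Y,m)-B(\Delta,m^Y-2\kappa_0m)+B(\Delta^Y-\kappa_0\Delta,\Delta).
\]
By Lemma \ref{lem:two}, the last of these is $o_P(J^{-1/2})$, and the first two equal
\[
-\ip{G\xi^Y}{\wh\theta^Y-\theta^Y_0}-\ip{G\xi}{\wh\theta-\theta_0}=-\ip{\xi^Y}{\wh g^Y-\wh G\theta_0^Y}-\ip{\xi}{\wh g-\wh G\theta_0}+o_P(J^{-1/2}).
\]
Thus $\wh\kappa-\kappa_0=J^{-1}\sum_j\Psi_j+o_P(J^{-1/2})$. The $\Psi_j$ are i.i.d.\ with mean zero and finite variance, so the central limit theorem applies.\medskip

\emph{Point 2.} I first show that $\wh\xi$ is consistent in norm. We have
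\[
\wh\xi-\xi=N\wh G(\wh\ell-\ell)+N\wh G(G-\wh G)\xi-\lambda^2N\xi.
\]
The last two terms are $o_P(1)$ by \eqref{eq:spectral} and the lemmas. Since $\ip{\wh\ell}{\theta}=\ip{(0,0,h)}{\wh\Gamma(\wh\beta^Y-2\wh\kappa\wh\beta)}$, we can write $\wh\ell-\ell=r_1+r_2$. Here $r_1$ comes from $\wh\Gamma-\Gamma$ and has norm $O_P(J^{-1/2})$, while
\[
\ip{r_2}{\theta}=B(\ip hp,v),\qquad v=-\Delta^Y+2\wh\kappa\Delta-2(\wh\kappa-\kappa_0)m.
\]
Clearly $N\wh Gr_1=o_P(1)$. Also $\sd(v)=o_P(J^{-1/4})$ and $|\ip{r_2}{\theta}|^2\leq K\Var(v)\ip{\theta}{G\theta}$. Applying this with $\theta=N\wh Gx$ for unit vectors $x$ gives
\[
\|N\wh Gr_2\|^2\leq K\Var(v)\,\|N\wh G\,G\,\wh GN\|\leq K\Var(v)\left(\frac1{2\lambda}+\frac{\|\wh G-G\|}{4\lambda^2}\right)=o_P(1).
\]
Hence $\|\wh\xi-\xi\|=o_P(1)$. The same argument with $v=-\Delta$ applies to $\wh\xi^Y$.

All estimated quantities in $\wh\Psi_j$ are now consistent, and $\|G_j\|\leq2$. Therefore
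\[
|\wh\Psi_j-\Psi_j|\leq o_P(1)\Big(1+\sum_t\|z_{jt}\|^2+\|g_j\|+\|g_j^Y\|\Big),
\]
where the $o_P(1)$ factor does not depend on $j$. The second factor has a finite second moment. So $J^{-1}\sum_j(\wh\Psi_j-\Psi_j)^2=o_P(1)$, and the law of large numbers gives the result.
\QED

\subsection{Proof of Corollary \ref{cor:finite}}

The reproducing kernel Hilbert space $\mathcal H$ of a Gaussian kernel is dense in $L^2(P)$ for every probability measure $P$ on $\R^d$ \citep[Theorem 4.63]{steinwart2008}. Conditional expectation is continuous, so $\{\ip hp:h\in\mathcal H\}$ is a dense subspace of the finite-dimensional space $H$. It therefore equals $H$.

Take an orthonormal basis $u_i=\ip{h_i}{p}$, $i=1,\dots,r$, of $H$. By \eqref{eq:balance}, $\E[R(0)|C]=\ip{h_0}{p}$ for some $h_0$, and every coordinate of $\E[R(0)\varphi(X)|C]$ lies in $H$. Thus $\E[R(0)\varphi(X)|C]=\sum_iu_ik_i=D_0p$, where $k_i=\E[u_iR(0)\varphi(X)]$ and $D_0=\sum_ik_i\otimes h_i$. The same holds for $Y$, which gives Point 2 of Assumption \ref{hyp:est}. Point 1 is immediate.

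Let $V$ send $\theta$ to the $\mathcal K$-valued function $C\mapsto V_C\theta$, so that $G=V^*V$. The range of $V$ is the sum of the closed space $\{\sum_iu_ik_i:k_i\in\mathcal K\}$ and the finite-dimensional space $\{\delta e:\delta\in H\}$, and is therefore closed. It follows that $V$ is bounded below on $(\ker V)^\perp$, and that the range of $G$ is $(\ker G)^\perp$.

If $V\theta=0$, then $\ip hp\ip ke=\ip{D^*k}{p}\in H$ for every $k\in\mathcal K$. Since $e=p$, the functions $\ip ke$ exhaust $H$. So $\ip hp\in M$, and it is constant by connectedness. The bounded seminorm $\theta\mapsto\sd\ip hp$ thus vanishes on $\ker V$, and is consequently at most a constant times $\|V\theta\|$. This is Point 3. Assumption \ref{hyp:range} follows because its four vectors are orthogonal to $\ker G$.
\QED

\subsection{Proof of Result \ref{res:dep}}

\emph{Point 1.} Because $W$ is observed and is a function of the class, $\E[W\,\E[F(Z_1)|C]]=\E[WF(Z_1)]$ is determined by the data. In the notation of the proof of Theorem \ref{thm:id}, it follows that $\E'[Wu]=\E[W\,Iu]$ for $u\in L_1'$. Steps 1 and 3 of that proof then show that the identified set is $\{\alpha_0+\Cov(W,\delta)/\Var(W):\delta\in M\}$. The claim follows because $M$ is a linear space.\medskip

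\emph{Point 2.} Neither lemma uses the condition on $B(m,m)$. The sample covariance of $W$ with the class average of $f(X)$ is within $O_P(J^{-1/2})$ of $\Cov(W,p)$ in norm. By Lemma \ref{lem:two},
\[
\wh{\Cov}(W,\wh m)=\wh{\Cov}(W,r)-\ip{G\xi^W}{\wh\theta-\theta_0}+o_P(J^{-1/2})=\wh{\Cov}(W,r)-\ip{\xi^W}{\wh u}+o_P(J^{-1/2}).
\]
By \eqref{eq:unbiased}, $\Cov(W,r)=\alpha_0\Var(W)$. Subtracting $\alpha_0\wh{\Var}(W)$ and dividing by $\wh{\Var}(W)$ gives $\wh\alpha-\alpha_0=J^{-1}\sum_j\Psi_j^W+o_P(J^{-1/2})$, and the central limit theorem applies. In the setting of Corollary \ref{cor:finite}, the range of $G$ is $(\ker G)^\perp$, which contains $\theta_0$ and $\ell^W$.
\QED

\end{document}
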